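\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A (Topological rigidity)}
\newtheorem*{CorollaryB}{Corollary B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem*{Solodov}{Solodov's Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand\R{\mathbf R}
\newcommand\Q{\mathbf Q}
\newcommand\Z{\mathbf Z}
\newcommand\C{\mathbf C}
\renewcommand\O{\mathcal O}
\DeclareMathOperator\Aff{Aff}
\DeclareMathOperator\BS{BS}
\DeclareMathOperator\interior{int}

\begin{document}

\title{Topological rigidity for the solvable Baumslag--Solitar groups:\\
biconvergence groups on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Bowditch's Theorem \cite{Bowditch} characterizes hyperbolic groups by the
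topological dynamics of their boundaries. When the boundary is a circle, the
Convergence Group Theorem of Tukia, Gabai and Casson--Jungreis
\cite{Tukia,Gabai,CJ} also identifies the action, which must be Fuchsian. This
paper proves a theorem of the same kind for solvable groups.

The group $\BS(1,n)=\langle a,b\mid bab^{-1}=a^n\rangle$ has two boundaries, the
line $\R$ and the $n$-adic numbers $\Q_n$. In proving its quasi-isometric
rigidity, Farb and Mosher \cite{FM2} introduced the corresponding notion of
convergence group. For spaces $X,Y$ put
$$T(X,X,Y)=\{(x,x',y)\mid x\ne x'\},\qquad T(X,Y,Y)=\{(x,y,y')\mid y\ne y'\}.$$
A group $G$ acting by homeomorphisms on $X$ and on $Y$ is a \emph{uniform
biconvergence group} on $(X,Y)$ if it acts properly discontinuously and
cocompactly on both of these spaces.

We classify these groups when $X$ is the line and $Y$ is arbitrary. They all turn
out to be arithmetic. Recall that a \emph{Pisot number} is a real algebraic
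integer $\lambda>1$ whose other conjugates have modulus less than $1$. The
integers $n\ge2$ are included. Let $K=\Q(\lambda)\subset\R$, with ring of
integers $\O_K$, and define
$$\Gamma_\lambda=\O_K[1/\lambda]\rtimes\langle\lambda\rangle\subset\Aff(K),
\qquad Y_\lambda=\prod_{|\lambda|_v<1}K_v ,$$
where $v$ runs over the places of $K$, finite and infinite. For example
$\Gamma_n=\BS(1,n)$ and $Y_n=\Q_n$.

\begin{TheoremA}
Let $Y$ be a locally compact, second countable Hausdorff space with more than one
point, and let $G$ be a uniform biconvergence group on $(\R,Y)$. Then there are a
Pisot number $\lambda$ and a homomorphism $\rho\colon G\to\Aff(\Q(\lambda))$ such
that:
\begin{itemize}
\item $\rho$ has finite kernel, and $\rho(G)$ is commensurable with $\Gamma_\lambda$;
\item there are $\rho$-equivariant homeomorphisms $\R\to\R$ and $Y\to Y_\lambda$.
\end{itemize}
Conversely, every subgroup of $\Aff(\Q(\lambda))$ commensurable with
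$\Gamma_\lambda$ is a uniform biconvergence group on $(\R,Y_\lambda)$.
\end{TheoremA}

The group $G$ is not assumed to be finitely generated or amenable, and no
regularity is required of the actions. The topology of $Y$ decides which
arithmetic groups appear.

\begin{CorollaryB}
A group is a uniform biconvergence group on $(\R,Y)$ for some totally
disconnected $Y$ as above if and only if it has a finite normal subgroup with
quotient abstractly commensurable to $\BS(1,n)$ for some $n\ge2$.
\end{CorollaryB}

\begin{CorollaryC}
If $Y$ in Theorem A is connected or locally connected, then $Y$ is homeomorphic
to $\R^{d-1}$ for some $d\ge2$, and $G$ is virtually $\Z^d\rtimes\Z$. In
particular, a uniform biconvergence group on $(\R,\R)$ is virtually a lattice in
$\mathrm{Sol}$.
\end{CorollaryC}

\paragraph*{Comparison with earlier work.}
Farb and Mosher show that a group quasi-isometric to $\BS(1,n)$ is a uniform
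biconvergence group on $(\R,\Q_n)$ \cite[Proposition 4.2]{FM2}. To identify the
group they also use uniform bilipschitz estimates on both boundaries, a version of
Hinkkanen's Theorem, the Bieri--Strebel Theorem and cohomological dimension.
Theorem A shows that biconvergence alone suffices. Together with the
classification in \cite{FM1}, it recovers their rigidity theorem. Later rigidity
theorems for solvable groups \cite{EFW,Dymarz,OpenAI} all start from a
quasi-isometry, and so from metric information which we do not have.

The closest earlier results are in hyperbolic dynamics. Codimension one Anosov
diffeomorphisms are toral, by Franks and Newhouse \cite{Franks2,Newhouse}, and
codimension one Anosov flows with product orbit space are suspensions, by work
going back to Solodov (see \cite{Barbot}). Corollary C extends these results from
flows on manifolds to group actions. Flows have also been reconstructed from group
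actions on bifoliated planes, for instance in \cite{BFM}. From this tradition we
take the use of Solodov's Theorem, as well as Franks' ideas of linearizing by a
limit and of counting periodic points \cite{Franks1,Franks2}. What is new here is
that neither the hyperbolicity nor the local structure of $Y$ is given. Both are
deduced.

We do not classify uniform biconvergence groups on arbitrary pairs $(X,Y)$, and we
do not settle the quasi-isometric rigidity problem for general solvable groups;
see \S\ref{s:final}.

\subsection*{Outline of the paper}

\paragraph*{Section \ref{s:models}: The Pisot groups and their boundaries.}
We fix conventions and prove the converse half of Theorem A.

\paragraph*{Section \ref{s:line}: Dynamics on the line.}
We construct a flow on the triples $(x,x',y)$ which moves $x'$ towards $x$.
Following an orbit gives a family of group elements, called \emph{charts}, which
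magnify the line near $x$.

\paragraph*{Section \ref{s:Y}: The convergence property.}
We prove that a sequence which expands the line must contract all of $Y$
(Theorem \ref{t:conv}).

\textsl{Important point:\/} The definition does not distinguish expansion from
contraction. The continuous group $\R^2\rtimes\R$ acts properly and cocompactly on
both triple spaces of $(\R,\R)$ even when $\R$ expands both coordinates. So the
discreteness of $G$ has to be used, and there is no invariant volume to appeal to.
Discreteness enters through a countability argument, in Proposition
\ref{p:forward}.

\paragraph*{Section \ref{s:affine}: An affine action with finite kernel.}
An element which moves some point of the line fixes at most one. This makes the
action on $\R$ affine, with cyclic group of stretch factors
$\langle\lambda\rangle$.

\paragraph*{Section \ref{s:finish}: Finishing the proof of Theorem A.}
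We show that $\lambda$ is a Pisot number and identify $Y$ with $Y_\lambda$.

\paragraph*{Section \ref{s:final}: Final comments.}
We discuss what happens when neither boundary is a line.

\section{The Pisot groups and their boundaries}\label{s:models}

\subsection{Conventions}

Fix a metric $d$ on $Y$ whose closed balls are compact, and write $Z=\R\times Y$.
An action is \emph{properly discontinuous} if for any compact sets $C,C'$ only
finitely many $g$ satisfy $gC\cap C'\ne\emptyset$. A biconvergence group on
$(\R,Y)$ is therefore countable. We use proper discontinuity mostly in the
following form.
\begin{itemize}
\item[(P)] If $g$ and $g'$ carry one and the same triple into compact sets $C$ and
$C'$, then $g'g^{-1}$ lies in a finite set depending only on $C$ and $C'$.
\end{itemize}
In particular, an element which fixes a triple has finite order. Proper
discontinuity and cocompactness are unaffected by passing to a commensurable group
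of homeomorphisms.

\subsection{The examples}

Let $\lambda$ be a Pisot number and put $\O_\lambda=\O_K[1/\lambda]$. The places
occurring in $\R\times Y_\lambda$ are all the infinite places of $K$ and the finite
places dividing $\lambda$. Hence the diagonal image of $\O_\lambda$ is a discrete
cocompact subgroup of $\R\times Y_\lambda$. By strong approximation its image in
$Y_\lambda$ is dense \cite[Chapter II, \S\S14--15]{CF}.

\begin{proposition}\label{p:converse}
Every subgroup of $\Aff(K)$ commensurable with $\Gamma_\lambda$ is a uniform
biconvergence group on $(\R,Y_\lambda)$.
\end{proposition}

\begin{proof}
It is enough to treat $\Gamma_\lambda$. Using $x'-x$ and $y'-y$ as coordinates,
the two triple spaces become
$$(\R\times Y_\lambda)\times(\R-\{0\})\qquad\text{and}\qquad
(\R\times Y_\lambda)\times(Y_\lambda-\{0\}).$$
In both cases $\O_\lambda$ acts properly discontinuously and cocompactly on the
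first factor, and trivially on the second. The quotient $\langle\lambda\rangle$
acts properly discontinuously and cocompactly on the second factor, because
$\lambda$ expands $\R$ and contracts every factor of $Y_\lambda$.
\end{proof}

From now on $G$ is a uniform biconvergence group on $(\R,Y)$. Until
\S\ref{ss:orientation} we assume that $G$ preserves the orientation of $\R$, as we
may after passing to a subgroup of index at most $2$.

\section{Dynamics on the line}\label{s:line}

\subsection{Expanding and contracting sequences}

\begin{Definition}
A sequence $(g_n)$ of distinct elements of $G$ is \emph{anchored from $(x,y)$ to
$(\xi,\eta)$} if there are points $z_n\to(x,y)$ in $Z$ with $g_nz_n\to(\xi,\eta)$.
Such a sequence is \emph{contracting} if $g_n\to\xi$ locally uniformly on $\R$. It
is \emph{expanding} if $g_n^{-1}\to x$ locally uniformly on $\R$.
\end{Definition}

The inverse of an anchored sequence is anchored, and inversion exchanges the two
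properties.

\begin{lemma}\label{l:line}
Every anchored sequence has a subsequence which is contracting or expanding.
\end{lemma}

\begin{proof}
Write $z_n=(x_n,y_n)$. We first show that if $g_ns_1\to\xi$ and $g_ns_2\to\xi$ for
some $s_1<s_2$, then $(g_n)$ is contracting. By monotonicity it suffices to prove
that $g_ns\to\xi$ for every $s$. Suppose this fails for some $s>s_2$. Along a
subsequence there are then $\epsilon>0$ and $r_n\in[s_2,s]$ with
$g_nr_n=\xi+\epsilon$. The triples $(s_1,r_n,y_n)$ and their images under $g_n$
stay in compact sets, which contradicts proper discontinuity. The case $s<s_1$ is
symmetric.

Now put $r_n=g_n^{-1}(\xi+1)$, and pass to a subsequence so that
$r_n\to r\in[x,\infty]$. Proper discontinuity, applied to $(x_n,r_n,y_n)$, excludes
$x<r<\infty$. If $r=x$, then $g_n^{-1}(\xi+\frac12)$ and $g_n^{-1}(\xi+1)$ both tend
to $x$, so $(g_n^{-1})$ is contracting. If $r=\infty$, then $g_n(x+1)$ and
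$g_n(x+2)$ are bounded. By proper discontinuity they can accumulate only at $\xi$,
so $(g_n)$ is contracting.
\end{proof}

\subsection{The flow and its charts}

Let $T=\{(x,x',y)\mid x<x'\}$. Fix a compact set $D\subset T$ whose interior meets
every orbit, and a compact set $D'\subset T(\R,Y,Y)$ which meets every orbit.
Choose a continuous function $\chi\ge0$ on $T$ which has compact support and is
positive on $D$. For $x',x''>x$ define
$$\ell(x,y;x'',x')=\sum_{g\in G}\int_{gx''}^{gx'}\chi(gx,s,gy)\,ds .$$
The sum is locally finite, so $\ell$ is continuous. It is $G$-invariant, additive
in the interval of integration, and strictly decreasing in $x''$.

Define $\varphi_t(x,x',y)=(x,x'',y)$ by the equation $\ell(x,y;x'',x')=t$. By
compactness there is $c>0$ such that this can be solved on $D$ whenever $|t|\le c$.
By invariance and additivity it can be solved everywhere, for all $t$. Thus
$\varphi$ is a continuous flow on $T$ which commutes with $G$. The map
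$t\mapsto x''$ is a decreasing homeomorphism of $\R$ onto $(x,\infty)$.

\begin{Definition}
A \emph{chart for $p\in T$ at time $t$} is an element $g\in G$ with
$g\varphi_t(p)\in D$. We write $g_t$ for an arbitrary choice of such a chart.
\end{Definition}

All constants and finite sets below are independent of $p$ and of these choices.

\begin{lemma}\label{l:charts}
Let $p=(x,x',y)$.
\begin{enumerate}
\item A bound on $|t-s|$ confines $g_tg_s^{-1}$ to a finite set. Conversely,
confining $g_tg_s^{-1}$ to a finite set bounds $|t-s|$.
\item For each compact $C\subset Z$ there is a finite set $F\subset G$ such that
every $g$ with $g(x,y)\in C$ lies in $Fg_t$ for some $t$.
\item Suppose $t_n-s_n\to+\infty$, where $p$ may vary with $n$. Then
$g_{t_n}g_{s_n}^{-1}$ has an anchored subsequence, and every such subsequence is
expanding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $q=g_s\varphi_s(p)$ lies in $D$, and $g_tg_s^{-1}$ carries
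$\varphi_{t-s}(q)$ into $D$. If $|t-s|$ is bounded, apply proper discontinuity. If
$g_tg_s^{-1}$ lies in a finite set, then $q$ and $\varphi_{t-s}(q)$ lie in compact
sets, and the continuity of $\ell$ bounds $|t-s|$.

(2) Put $r=g^{-1}(gx+1)$. Then $(x,r,y)=\varphi_t(p)$ for some $t$, and we apply
(P) to this triple.

(3) By (1) the sequence leaves every finite set. The bounded points $g_{s_n}(x,y)$
and $g_{t_n}(x,y)$ provide anchors. Write $\varphi_{t}(p)=(x,x_t,y)$. The interval
$g_{s_n}[x,x_{t_n}]$ lies in $g_{s_n}[x,x_{s_n}]$, so it stays in a bounded set. Its
image $g_{t_n}[x,x_{t_n}]$ has length bounded away from zero. So no subsequence is
contracting, and Lemma \ref{l:line} applies.
\end{proof}

\section{The convergence property}\label{s:Y}

\subsection{Encounters and partners}

For $p=(x,x',y)\in T$ and $w\in Y-\{y\}$, put
$$\delta_t=\delta_t(w)=d(g_ty,g_tw).$$
The points $g_t(x,y)$ stay in a fixed compact set. So $g_t(x,y,w)$ is confined to a
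compact subset of $T(\R,Y,Y)$ exactly when $\delta_t$ is confined to a compact
subset of $(0,\infty)$.

\begin{lemma}\label{l:encounter}
\begin{enumerate}
\item There are $0<\alpha<\beta$ such that for all $p$ and $w$ there is a time $e$
with $\delta_e\in[\alpha,\beta]$. We call $e$ an \emph{encounter time}.
\item For each compact interval $I\subset(0,\infty)$ and each $\epsilon\in(0,1]$
there is $\tau>0$ with the following property. If $\delta_e\in I$, then either
\begin{itemize}
\item $\delta_t<\epsilon$ for all $t\ge e+\tau$, and $\delta_t\to0$ as
$t\to+\infty$; or
\item $\delta_t>1/\epsilon$ for all $t\ge e+\tau$, and $\delta_t\to\infty$ as
$t\to+\infty$.
\end{itemize}
The same alternative holds for $t\le e-\tau$ and $t\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some $g$ carries $(x,y,w)$ into $D'$. By Lemma \ref{l:charts}(2) we have
$g\in Fg_e$ for some $e$. So $g_e(x,y,w)$ lies in the compact set $F^{-1}D'$.

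(2) By Lemma \ref{l:charts}(1) there is $M$ such that $\delta_s\le1$ and
$|t-s|\le1$ imply $\delta_t\le M$. We may assume $\epsilon<1/M$. By (P) and Lemma
\ref{l:charts}(1), every $t$ with $\delta_t\in[\epsilon,1/\epsilon]$ satisfies
$|t-e|<\tau$, where $\tau$ depends only on $I$ and $\epsilon$. On each of the two
remaining rays, $\delta_t$ cannot pass from below $\epsilon$ to above $1/\epsilon$,
by the choice of $M$. Letting $\epsilon\to0$ gives the limits.
\end{proof}

Call $w$ a \emph{forward partner} of $p$ if $\delta_t\to0$ as $t\to+\infty$, and a
\emph{backward partner} if $\delta_t\to0$ as $t\to-\infty$. By Lemma
\ref{l:charts}(1), neither notion depends on the choice of charts. Both are
$G$-invariant.

\begin{lemma}\label{l:partners}
\begin{enumerate}
\item Whether $w$ is a forward partner of $p$ is a locally constant function of
$(p,w)$, and likewise for backward partners. In particular these properties depend
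only on $(y,w)$, and we may speak of the partners of $y$.
\item There is $\epsilon_0>0$ with the following property. Let $p\in D$, $g_0=1$
and $0<d(y,w)<\epsilon_0$, and let $e$ be an encounter time. Then either $e<0$ and
$w$ is a forward partner, or $e>0$ and $w$ is a backward partner.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose charts which carry the orbit of $p$ into the interior of $D$, and let
$e$ be an encounter time. Take $\tau$ from Lemma \ref{l:encounter}(2) with
$I=[\alpha/2,2\beta]$ and $\epsilon=1$. For $(p',w')$ near $(p,w)$, the elements
$g_e$ and $g_{e\pm\tau}$ are also charts for $p'$. The condition $\delta_e\in I$
persists, and so do the strict inequalities at times $e\pm\tau$. These decide the
alternatives. The last assertion follows because the set of pairs $x<x'$ is
connected.

(2) Take $\tau$ for $I=[\alpha,\beta]$ and $\epsilon=1$. By Lemma
\ref{l:charts}(1) we can choose $\epsilon_0\le1$ so small that
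$\delta_0<\epsilon_0$ forces $\delta_t<\alpha$ for $|t|\le\tau$. Then $|e|>\tau$.
Since $\delta_0<1$, the first alternative holds on the side of $e$ which contains
$0$.
\end{proof}

\subsection{The flow contracts $Y$}

\begin{proposition}\label{p:forward}
Every point of $Y$ has a forward partner.
\end{proposition}

\begin{proof}
Let $R$ be the $G$-invariant set of points with no forward partner. Lemmas
\ref{l:partners}(2) and \ref{l:encounter}(2) give the following.
\begin{itemize}
\item[$(*)$] For $q\in D$ with $Y$-coordinate $v\in R$, the charts for $q$ at time
$t$ carry $B(v,\epsilon_0)$ to sets whose diameters tend to $0$ as $t\to-\infty$,
uniformly in $q$.
\end{itemize}
Suppose $y\in R$, and let $x\in\R$ be arbitrary. We will show that $x$ is the unique
fixed point in $\R$ of some element of $G$. This is absurd, because $G$ is
countable.

Let $p=(x,x+1,y)$. Choose $t_n\to+\infty$ so that the $g_{t_n}$ are distinct and
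$$z_n=(x_n,y_n)=g_{t_n}(x,y)\longrightarrow(\xi,\eta).$$
Put $J=[\xi-1,\xi+1]$ and $V=J\times\overline B(\eta,\epsilon_0/2)$. Fix $m$ with
$z_m\in\interior V$, and let $h_n=g_{t_m}g_{t_n}^{-1}$, so that $h_nz_n=z_m$. The
element $h_n$ is a chart at time $t_m-t_n$ for the point
$g_{t_n}\varphi_{t_n}(p)\in D$. By $(*)$ and Lemma \ref{l:charts}(3), the sequence
$(h_n)$ is contracting and the sets $h_nV$ shrink to $z_m$. So there is $h\in G$
with $hV\subset\interior V$.

The positive powers of $h$ are distinct and map $V$ into itself. No subsequence of
them is expanding, since $h^{-k}J\supset J$. By Lemma \ref{l:line} some subsequence
is contracting. Hence $h$ has a unique fixed point $x_*\in\R$, and $h^k\to x_*$
locally uniformly.

Let $r_n=h_n^{-1}(x_m+1)$, so that $r_n\to+\infty$. Let $k_n$ be the least $k\ge0$
with $h^kr_n\le\xi+2$. Then $k_n\to\infty$, and for large $n$
$$h^{k_n}z_n\in hV,\qquad
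h^{k_n}x_n\le h(\xi+1)<h(\xi+2)<h^{k_n}r_n\le\xi+2 .$$
Thus both $h_n$ and $h^{k_n}$ carry the triple $(x_n,r_n,y_n)$ into fixed compact
subsets of $T$. By (P), along a subsequence $h_n=fh^{k_n}$ for a fixed $f\in G$.
Therefore
$$g_{t_m}x=x_m=h_nx_n=fh^{k_n}x_n\longrightarrow fx_* .$$
So $x=g_{t_m}^{-1}fx_*$ is the unique fixed point of a conjugate of $h$.
\end{proof}

The forward partner relation is open and $D$ is compact. So there is an interval
$I_1=[\alpha_1,\beta_1]\subset(0,\infty)$ such that each point in the projection of
$D$ to $Y$ has a forward partner at a distance belonging to $I_1$. Applying this to
$g_sy$, we obtain:
\begin{itemize}
\item[$(**)$] For every $p$ and every time $s$, there is a forward partner $w_s$
with $\delta_s(w_s)\in I_1$.
\end{itemize}

\begin{proposition}\label{p:backward}
No point of $Y$ has a backward partner. Thus $\delta_t(w)\to\infty$ as
$t\to-\infty$, for all $p$ and all $w\ne y$.
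\end{proposition}

\begin{proof}
Suppose $w$ is a backward partner of $p$, with encounter time $e$. Let
$s\to-\infty$, and take $w_s$ from $(**)$. At time $s$ we have $\delta_s(w)\to0$ and
$\delta_s(w_s)\in I_1$. At time $e$ we have $\delta_e(w)\in[\alpha,\beta]$, while
$\delta_e(w_s)\to0$ by Lemma \ref{l:encounter}(2). So $g_s$ and $g_e$ both carry the
triple $(x,w,w_s)$ into a fixed compact subset of $T(\R,Y,Y)$. By (P) and Lemma
\ref{l:charts}(1), $e-s$ is bounded. This is a contradiction.
\end{proof}

Write $y\sim w$ if $w=y$ or $w$ is a forward partner of $y$.

\begin{lemma}\label{l:classes}
The relation $\sim$ is a $G$-invariant equivalence relation whose classes are open
and unbounded. An expanding sequence anchored from $(x,y)$ to $(\xi,\eta)$ converges
to $\eta$ uniformly on compact subsets of the class of $y$.
\end{lemma}

\begin{proof}
Let $w$ be a forward partner of $y$, and write $\varphi_t(p)=(x,x_t,y)$. For large
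$t$, the element $g_t$ carries $(x,x_t,w)$ into a fixed compact subset of $T$. By
(P), the charts for $(x,x',w)$ at large times are therefore the elements $g_t$ at
large times, up to left multiplication by a finite set. So for every $w'$, each of
the conditions $y\sim w'$ and $w\sim w'$ is equivalent to $d(g_tw,g_tw')\to0$. Hence
$\sim$ is an equivalence relation.

The classes are open by Lemma \ref{l:partners}(2) and Proposition \ref{p:backward}.
Let $s\to+\infty$ in $(**)$. Since $w_s$ is not a backward partner, Lemma
\ref{l:encounter}(2) gives $\delta_0(w_s)\to\infty$. So the classes are unbounded.

Finally, let $(\gamma_n)$ be expanding, with anchors $(x_n,y_n)\to(x,y)$, and let
$w_n\to w$ with $w\sim y$. We must show that $\gamma_nw_n\to\eta$. In doing so we may
pass to subsequences and assume $w_n\ne y_n$. Use charts for
$p_n=(x_n,x_n+1,y_n)$. We may assume that the chart $g_0$ is independent of $n$ and,
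by Lemma \ref{l:charts}(2), that $\gamma_n=fg_{t_n}$ with $f$ fixed. Parts (1) and
(3) of that lemma give $t_n\to+\infty$. The numbers $\delta_0(w_n)$ are bounded and
$w_n$ is not a backward partner of $y_n$. So the encounter times of $w_n$ are bounded
above, by Lemma \ref{l:encounter}(2). For large $n$ the point $w_n$ is a forward
partner of $y_n$, and the same lemma gives $\delta_{t_n}(w_n)\to0$. Hence
$d(\gamma_ny_n,\gamma_nw_n)\to0$.
\end{proof}

\subsection{Fixed points}

\begin{lemma}\label{l:trap}
Suppose that $hx=x$ and $h(x+1)>x+1$. If $hB\subset B$ for a nonempty compact subset
$B$ of some class, then $h$ fixes a point of $B$.
\end{lemma}

\begin{proof}
The positive powers of $h$ are distinct, and they keep $\{x\}\times B$ bounded. No
subsequence is contracting, since $h^k(x+1)>x+1$. So some subsequence is expanding.
By Lemma \ref{l:classes} the nested compact sets $h^kB$ shrink to a point, and this
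point is fixed.
\end{proof}

\begin{proposition}\label{p:fixed}
If $g$ fixes a point $x\in\R$ and preserves a class $P$, then $g$ fixes a point
of $P$.
\end{proposition}

\begin{proof}
Take $y\in P$ and charts for $(x,x+1,y)$. Choose $t_n\to+\infty$ with
$(x_n,y_n)=g_{t_n}(x,y)\to(\xi,\eta)$. Let $B$ be a compact neighborhood of $\eta$
contained in the class of $\eta$. For large $n$ we have $y_n\in B$, and hence
$g_{t_n}^{-1}B\subset P$. So it suffices to find a fixed point of
$h_n=g_{t_n}gg_{t_n}^{-1}$ in $B$, for some large $n$.

We have $h_nx_n=x_n$. Also $h_ny_n\to\eta$, because $gy\sim y$. If one element occurs
infinitely often among the $h_n$, then it fixes $\eta$. Otherwise a subsequence is
anchored from $(\xi,\eta)$ to itself. By Lemma \ref{l:line}, after replacing $g$ by
$g^{-1}$ if necessary, we may take it to be expanding. Then for large $n$ we have
$h_n(x_n+1)>x_n+1$, and $h_nB\subset B$ by Lemma \ref{l:classes}. Now apply Lemma
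\ref{l:trap}.
\end{proof}

\begin{proposition}\label{p:oneclass}
The space $Y$ is a single class.
\end{proposition}

\begin{proof}
We first find an element of infinite order with a fixed point in $Z$. Take any $p$,
and choose $t_n\to+\infty$ so that the $g_{t_n}$ are distinct and
$z_n=g_{t_n}(x,y)\to(\xi,\eta)$. Let $J=[\xi-1,\xi+1]$, let $B$ be a compact
neighborhood of $\eta$ in its class, and fix $m$ with $z_m\in\interior(J\times B)$.
The sequence $g_{t_n}g_{t_m}^{-1}$ is expanding, and anchored from $z_m$ to
$(\xi,\eta)$. By Lemma \ref{l:classes}, one of its terms $h$ satisfies
$h^{-1}J\subset\interior J$ and $hB\subset B$. Then $h$ has infinite order and fixes
some $x_0\in J$. By Proposition \ref{p:fixed} it fixes some $y_0\in Y$.

No nontrivial power of $h$ fixes a triple. Hence $x_0$ is the only fixed point of $h$
in $\R$, and $hs>s$ for all $s>x_0$. For the same reason, Proposition \ref{p:fixed}
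shows that no nontrivial power of $h$ preserves a class other than that of $y_0$.

Next we find a compact set $E\subset Y$ which meets every $\langle h\rangle$-orbit in
$Y-\{y_0\}$. Given $w\ne y_0$, choose $\gamma$ with $\gamma(x_0,y_0,w)\in D'$, and put
$r=\gamma^{-1}(\gamma x_0+1)$. Choose $k\in\Z$ with $h^kr\in[x_0+1,h(x_0+1)]$. By (P)
applied to $(x_0,r,y_0)$, the element $h^k\gamma^{-1}$ lies in a finite set
independent of $w$. Since $\gamma w$ lies in a fixed compact set, so does $h^kw$.

Suppose $P$ is a class not containing $y_0$. The classes $h^kP$ are distinct, and $E$
meets only finitely many classes, because classes are open. So $P$ is covered by
finitely many sets $h^{-k}E$. But $P$ is unbounded by Lemma \ref{l:classes}, a
contradiction.
\end{proof}

Combining Lemma \ref{l:classes} with Propositions \ref{p:fixed} and
\ref{p:oneclass}, we obtain the result of this section.

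\begin{theorem}[Convergence property]\label{t:conv}
An expanding sequence anchored to $(\xi,\eta)$ converges to $\eta$ locally uniformly
on $Y$. Every element of $G$ with a fixed point in $\R$ has a fixed point in $Y$.
\qed
\end{theorem}

\section{An affine action with finite kernel}\label{s:affine}

We need the following result. Proofs can be found in \cite{Barbot,Kovacevic} and
\cite[\S2.2]{Navas}.

\begin{Solodov}
Let $H$ be a group of orientation preserving homeomorphisms of $\R$, all of whose
orbits are dense. If every nontrivial element has at most one fixed point, then $H$
is topologically conjugate to a group of affine maps.
\end{Solodov}

\begin{proposition}\label{p:affine}
The action of $G$ on $\R$ is topologically conjugate to an affine action. Its kernel
$N$ is finite and acts trivially on $Y$.
\end{proposition}

\begin{proof}
An element with two fixed points in $\R$ fixes a triple, by Theorem \ref{t:conv}. It
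therefore has finite order, and so acts trivially on $\R$. Given $x,s\in\R$, choose
an expanding sequence of charts $g_{t_n}$ for a point $(x,x+1,y)$. Then
$g_{t_n}^{-1}s\to x$. So all orbits are dense, and Solodov's Theorem applies.

Let $N_0$ be a finite subset of $N$, and take charts for any $p=(x,x',y)$. If $t$ is
large, then $d(g_tfy,g_ty)\le1$ for all $f\in N_0$. So $g_tfg_t^{-1}$ carries
$g_t\varphi_t(p)\in D$ into a compact set which does not depend on $N_0$. This bounds
the size of $N_0$, so $N$ is finite.

If $f\in N$ and $y\in Y$, the points $g_tfy\in Ng_ty$ stay bounded as $t\to-\infty$.
Proposition \ref{p:backward} now gives $fy=y$.
\end{proof}

We replace $G$ by $G/N$ and change the coordinate on $\R$, so that
$G\subset\Aff(\R)$. Let $A\subset\R$ be the group of translations in $G$. We write the
action of $a\in A$ on $Z$ as $a\cdot(x,y)=(x+a,\,a\cdot y)$.

\begin{proposition}\label{p:cyclic}
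The stretch factors of $G$ form an infinite cyclic group $\langle\lambda\rangle$ with
$\lambda>1$. The group $A$ is dense in $\R$, and acts freely, properly
discontinuously and cocompactly on $Z$.
\end{proposition}

\begin{proof}
An element $g$ with stretch factor $\mu\in(1,2]$ fixes a point $(x,y)\in Z$, by
Theorem \ref{t:conv}. After conjugating $g$, this point lies in the projection of $D$.
Since $g$ carries $(x,x+1,y)$ to $(x,x+\mu,y)$, only finitely many $\mu$ occur. So the
group of stretch factors is discrete. It is nontrivial because expanding sequences
exist.

Choose $b\in G$ with stretch factor $\lambda$. The group $A$ acts properly
discontinuously on the closed set of triples $(x,x+1,y)$, which is a copy of $Z$. It
is torsion free, so it acts freely. If $g(x,x+1,y)\in D$, then $g=b^ka$ with $a\in A$
and $k$ bounded, so the action is cocompact. In particular $A\ne0$. Since
$\lambda^{-1}A=A$, it is dense.
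\end{proof}

Choose the origin so that $bx=\lambda x$, and let $y_0$ be a fixed point of $b$ in $Y$.
Then $G=A\rtimes\langle b\rangle$, and conjugation by $b$ multiplies $A$ by $\lambda$.
Fix a compact neighborhood $C$ of $(0,y_0)$ in $Z$ with $A\cdot C=Z$.

Theorem \ref{t:conv} shows that $b^n\to y_0$ on $Y$ as $n\to+\infty$. More generally,
given $(x,y)\in Z$, choose $a_n\in A$ with $a_nb^n(x,y)\in C$ for $n\in\Z$. Then for
every $w\ne y$,
\begin{equation}\label{e:asym}
d(a_nb^ny,\,a_nb^nw)\to
\begin{cases}0&\text{as }n\to+\infty,\\ \infty&\text{as }n\to-\infty.\end{cases}
\end{equation}
The first limit is Theorem \ref{t:conv}, applied to anchored subsequences. If the
second failed, the same theorem applied to $(a_nb^n)^{-1}$ would give $w=y$.

\section{Finishing the proof of Theorem A}\label{s:finish}

\subsection{The stretch factor is an algebraic integer}

\begin{lemma}\label{l:integer}
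The number $\lambda$ is an algebraic integer. There is a finitely generated subgroup
$A_1\subset A$ with $\lambda A_1\subset A_1$ and $A=\bigcup_{n\ge0}\lambda^{-n}A_1$.
\end{lemma}

\begin{proof}
Let $A_0$ be generated by the finitely many $a\in A$ with $a\cdot C\cap C\ne\emptyset$.
The sets $(a+A_0)\cdot C$, one for each coset of $A_0$, form a locally finite partition
of $Z$ into closed sets. The line $\R\times\{y_0\}$ is connected, so it lies in
$A_0\cdot C$.

Let $a\in A$. As $n\to+\infty$,
$$(-\lambda^na)\cdot(\lambda^na,\,y_0)=\bigl(0,\ b^n((-a)\cdot y_0)\bigr)
\longrightarrow(0,y_0).$$
So for large $n$ the point $(\lambda^na,y_0)$ lies both in $(\lambda^na)\cdot C$ and in
$A_0\cdot C$. Hence $\lambda^na\in A_0$ for all large $n$. If $a\ne0$, these numbers
generate a nonzero finitely generated group which $\lambda$ maps into itself. So
$\lambda$ is an algebraic integer. Take $A_1=\Z[\lambda]A_0$.
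\end{proof}

Put $K=\Q(\lambda)$.

\subsection{Linearizing the two boundaries}

\begin{lemma}\label{l:linear}
Let $v$ be a place of $K$ with $|\lambda|_v\ne1$. Let $\sigma\colon A\to K_v$ be
additive, with $\sigma(\lambda a)=\lambda\sigma(a)$. Then there is a continuous map
$u\colon Z\to K_v$ such that
$$u(a\cdot z)=u(z)+\sigma(a),\qquad u(bz)=\lambda u(z).$$
If $|\lambda|_v>1$ then $u(x,y)$ depends only on $x$. If $|\lambda|_v<1$ it depends only
on $y$.
\end{lemma}

\begin{proof}
Choose a set of representatives in $C$ for the $A$-orbits, and put
$u_0(a\cdot z)=\sigma(a)$ for each representative $z$. Then $u_0$ satisfies the first
identity and is bounded on compact sets. The function $u_0\circ b-\lambda u_0$ is
$A$-invariant, hence bounded. Choose the sign $\varepsilon=\pm1$ so that
$|\lambda^\varepsilon|_v>1$, and define
$$u=\lim_{n\to+\infty}\lambda^{-\varepsilon n}\,u_0\circ b^{\varepsilon n}.$$
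The convergence is uniform. So $u$ is bounded on compact sets and satisfies both
identities.

The $A$-translates of a compact neighborhood of $C$ show that there is a constant $M$
such that every point has a neighborhood on which $u$ oscillates by at most $M$. The
identity $u=\lambda^{-\varepsilon n}u\circ b^{\varepsilon n}$ improves $M$ to
$|\lambda^{-\varepsilon n}|_vM$. Hence $u$ is continuous.

Let $z,z'\in Z$ have the same $x$-coordinate if $\varepsilon=1$, and the same
$y$-coordinate if $\varepsilon=-1$. Choose $a_n\in A$ with
$a_nb^{\varepsilon n}z\in C$. The points $a_nb^{\varepsilon n}z'$ stay bounded as
$n\to+\infty$. For $\varepsilon=1$ this is \eqref{e:asym}, and for $\varepsilon=-1$ it
holds because $b^{-1}$ contracts the line. Therefore
$$u(z)-u(z')=\lambda^{-\varepsilon n}
\bigl(u(a_nb^{\varepsilon n}z)-u(a_nb^{\varepsilon n}z')\bigr)\longrightarrow0.
\qedhere$$
\end{proof}

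\begin{lemma}\label{l:rankone}
After rescaling the line, $A\subset K$. No conjugate of $\lambda$ other than $\lambda$
has modulus greater than $1$.
\end{lemma}

\begin{proof}
The rational span $V$ of $A$ is a vector space over $K$. Let $\sigma\colon V\to K$ be a
nonzero linear map. Let $\iota\colon K\to\C$ be any embedding with $|\iota\lambda|>1$;
the inclusion is one such. Lemma \ref{l:linear} gives a continuous $u\colon\R\to\C$
with $u(x+a)=u(x)+\iota\sigma(a)$. Since $A$ is dense, $u-u(0)$ is additive. So
$\iota\sigma(a)=ca$ for some $c\ne0$. It follows that $\sigma$ is injective, whence
$\dim_KV=1$. Replacing $a$ by $\lambda a$ gives $\iota\lambda=\lambda$.
\end{proof}

\subsection{Excluding conjugates on the unit circle}

\begin{proposition}\label{p:pisot}
The number $\lambda$ is a Pisot number.
\end{proposition}

\begin{proof}
We estimate the order of $A/(\lambda^k-1)A$ in two ways.

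Choose $L>0$ and a compact set $B\ni y_0$ with $C\subset[-L,L]\times B$. Let $B'$ be the
closed $1$-neighborhood of $B$. For each multiple $s$ of $3L$ in $[0,\lambda^k]$, choose
$a\in A$ with $a\cdot(s,y_0)\in C$. Then $|a+s|\le L$ and $a\cdot y_0\in B$. This gives a
set $S_k\subset A$ with at least $\lambda^k/3L$ elements.

Let $a\in S_k$ and $g=ab^k$. When $k$ is large, the fixed point $x_g$ of $g$ in $\R$ lies
in $[-2,2]$, and $g(x_g,y_0)\in[-2,2]\times B$. For all large $k$, every such $g$ maps
$B'$ into itself. Otherwise we would get an expanding sequence of such elements
contradicting Theorem \ref{t:conv}. By Lemma \ref{l:trap}, $g$ has a fixed point $z_a$ in
the compact set $C'=[-2,2]\times B'$. This is its only fixed point in $Z$, since $g$
fixes no triple.

Suppose $a,a'\in S_k$ and $a'-a=(1-\lambda^k)c$ with $c\in A$. Then $c$ conjugates $ab^k$
to $a'b^k$, so $c\cdot z_a=z_{a'}$. The number $M$ of elements $c$ with
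$c\cdot C'\cap C'\ne\emptyset$ is finite and independent of $k$. Thus for all large $k$
\begin{equation}\label{e:lower}
|A/(\lambda^k-1)A|\ \ge\ \lambda^k/3LM .
\end{equation}

Now let $\lambda=\lambda_1,\dots,\lambda_d$ be the conjugates of $\lambda$. By Lemmas
\ref{l:integer} and \ref{l:rankone}, $A$ is an increasing union of lattices
$\lambda^{-n}A_1$ of rank $d$ in $K$. On each of them, multiplication by $\lambda^k-1$ has
cokernel of order $\prod_i|\lambda_i^k-1|$. So for each $j\ne1$,
$$|A/(\lambda^k-1)A|\ \le\ \prod_i|\lambda_i^k-1|\ \le\ 2^d\lambda^k\,|\lambda_j^k-1| .$$
If $|\lambda_j|=1$, then $\lambda_j^k\to1$ along some sequence $k\to\infty$. This
contradicts \eqref{e:lower}. Hence $|\lambda_j|<1$ for all $j\ne1$.
\end{proof}

\subsection{Identifying $Y$}

There is an integer $m\ge1$ with $m\O_K\subset A_1\subset m^{-1}\O_K$. Hence
$m\O_\lambda\subset A\subset m^{-1}\O_\lambda$. It follows that $G$ is commensurable with
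$\Gamma_\lambda$, that $A$ is discrete and cocompact in $\R\times Y_\lambda$, and that $A$
is dense in $Y_\lambda$.

Apply Lemma \ref{l:linear} to the inclusion $A\to K_v$, for each place with
$|\lambda|_v<1$. We obtain a continuous $G$-equivariant map $u\colon Y\to Y_\lambda$.

\begin{proposition}\label{p:homeo}
The map $u$ is a homeomorphism.
\end{proposition}

\begin{proof}
The map $\mathrm{Id}\times u\colon Z\to\R\times Y_\lambda$ is $A$-equivariant. Since $A$
acts cocompactly on the source and properly discontinuously on the target, this map is
proper. So $u$ is proper. Its image is closed and $A$-invariant, and hence is all of
$Y_\lambda$.

Suppose $u(y)=u(w)$. Choose $a_n$ with $a_nb^n(0,y)\in C$. The points
$u(a_nb^nw)=u(a_nb^ny)$ are bounded, so the points $a_nb^nw$ are bounded as well. Letting
$n\to-\infty$ in \eqref{e:asym} gives $w=y$. A proper continuous bijection between locally
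compact Hausdorff spaces is a homeomorphism.
\end{proof}

This proves Theorem A for groups which preserve the orientation of the line.

\subsection{Orientation reversing elements, and the corollaries}\label{ss:orientation}

Now let $G$ be arbitrary, and apply the above to its orientation preserving subgroup. The
kernel $N$ of the action on $\R$ lies in this subgroup, so we may again divide by it.
Identify $Y$ with $Y_\lambda$, and let $g$ reverse orientation.

The nontrivial elements of $A$ are exactly the elements with no fixed point in $\R$, so $g$
normalizes $A$. Since $A$ is dense, $g$ acts on $\R$ by an affine map $x\mapsto cx+e$ with
$cA=A$. In particular $c\in K$. The commutator $gbg^{-1}b^{-1}$ is translation by
$(1-\lambda)e$, so $e\in K$ as well.

On $Y_\lambda$ we have $g(y+a)=g(y)+ca$ for all $a\in A$. By density, $g(y)=cy+e'$ for some
$e'\in Y_\lambda$. Computing the same commutator on $Y_\lambda$ gives
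$(1-\lambda)e'=(1-\lambda)e$, so $e'=e$. Thus $g$ acts on both boundaries as one element of
$\Aff(K)$. Together with Proposition \ref{p:converse}, this completes the proof of
Theorem A. \qed

\begin{proof}[Proof of Corollary B]
The space $Y_\lambda$ is totally disconnected exactly when it has no archimedean factor,
that is, when $K=\Q$. Then $\lambda$ is an integer $n\ge2$ and $\Gamma_\lambda=\BS(1,n)$.
Conversely, a group of the stated form is quasi-isometric to $\BS(1,n)$. So it is a uniform
biconvergence group on $(\R,\Q_n)$, by \cite[Proposition 4.2]{FM2}.
\end{proof}

\begin{proof}[Proof of Corollary C]
If $Y_\lambda$ is connected or locally connected, then no finite place divides $\lambda$. So
$\lambda$ is a unit, of some degree $d\ge2$. Then $Y_\lambda=\R^{d-1}$ and
$\Gamma_\lambda=\Z^d\rtimes\Z$. The group $G$ is virtually polycyclic, hence virtually
torsion free, so a subgroup of finite index embeds in $\Gamma_\lambda$ with finite index.
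When $d=2$, the group $\O_K\rtimes\langle\lambda^2\rangle$ is a lattice in $\mathrm{Sol}$.
\end{proof}

\section{Final comments: Other boundaries}\label{s:final}

Some hypothesis on one of the two boundaries is needed even to conclude solvability. Let $F$
be any nontrivial finite group. Let $X$ and $Y$ be the groups of functions $\Z\to F$ which
are trivial near $-\infty$ and near $+\infty$ respectively. The proof of Proposition
\ref{p:converse} shows that $F\wr\Z$ is a uniform biconvergence group on $(X,Y)$. It is not
virtually solvable unless $F$ is solvable.

The natural next case is that of two Euclidean spaces. Suppose that an Anosov diffeomorphism
of a closed manifold $M$ has global product structure, so that the universal cover of $M$ is
the product of the two leaf spaces. Then $\pi_1(M)\rtimes\Z$ is a uniform biconvergence
group on this pair of spaces. Automorphisms of nilmanifolds give examples which are not
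metabelian.

One may therefore conjecture that every uniform biconvergence group on $(\R^k,\R^l)$ is
virtually polycyclic. By the Franks--Manning classification, this would imply that Anosov
diffeomorphisms with global product structure are topologically algebraic. That is known
under a polynomial bound on the product structure \cite{Hammerlindl}. Corollary C proves the
conjecture when $k=1$ or $l=1$. In higher dimensions we have no substitute for Solodov's
Theorem, and the conjecture is left open.

\begin{thebibliography}{99}

\bibitem{Barbot} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par
leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995), 247--270.

\bibitem{BFM} T. Barthelm\'e, S. Fenley and K. Mann, \emph{Reconstructing flows from the
orbit space}, preprint, 2025.

\bibitem{Bowditch} B. Bowditch, \emph{A topological characterisation of hyperbolic groups},
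J. Amer. Math. Soc. 11 (1998), 643--667.

\bibitem{CF} J. W. S. Cassels and A. Fr\"ohlich (eds.), \emph{Algebraic Number Theory},
Academic Press, 1967.

\bibitem{CJ} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered
3-manifolds}, Invent. Math. 118 (1994), 441--456.

\bibitem{Dymarz} T. Dymarz, \emph{Large scale geometry of certain solvable groups}, Geom.
Funct. Anal. 19 (2010), 1650--1687.

\bibitem{EFW} A. Eskin, D. Fisher and K. Whyte, \emph{Coarse differentiation of
quasi-isometries II: Rigidity for Sol and lamplighter groups}, Ann. of Math. 177 (2013),
869--910.

\bibitem{FM1} B. Farb and L. Mosher, \emph{A rigidity theorem for the solvable
Baumslag--Solitar groups}, Invent. Math. 131 (1998), 419--451.

\bibitem{FM2} B. Farb and L. Mosher, \emph{Quasi-isometric rigidity for the solvable
Baumslag--Solitar groups, II}, Invent. Math. 137 (1999), 613--649.

\bibitem{Franks1} J. Franks, \emph{Anosov diffeomorphisms on tori}, Trans. Amer. Math. Soc.
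145 (1969), 117--124.

\bibitem{Franks2} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14
(1970), 61--93.

\bibitem{Gabai} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136
(1992), 447--510.

\bibitem{Hammerlindl} A. Hammerlindl, \emph{Polynomial global product structure}, Proc. Amer.
Math. Soc. 142 (2014), 4297--4303.

\bibitem{Kovacevic} N. Kova\v{c}evi\'c, \emph{M\"obius-like groups of homeomorphisms of the
circle}, Trans. Amer. Math. Soc. 351 (1999), 4791--4822.

\bibitem{Navas} A. Navas, \emph{Groups of Circle Diffeomorphisms}, University of Chicago
Press, 2011.

\bibitem{Newhouse} S. Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J.
Math. 92 (1970), 761--770.

\bibitem{OpenAI} OpenAI, \emph{Quasi-isometric recognition of virtually polycyclic groups},
preprint, September 2026.

\bibitem{Tukia} P. Tukia, \emph{Homeomorphic conjugates of Fuchsian groups}, J. Reine Angew.
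Math. 391 (1988), 1--54.

\end{thebibliography}

\end{document}
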